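\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\def\ox{\otimes}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Natural Cohomology by Interpolation]{Natural Cohomology on $\P^1\x\P^1$ by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle on $\P^1\x\P^1$ has natural cohomology if none of its twists has two nonzero cohomology groups. Motivated by Boij-S\"oderberg theory, Eisenbud and Schreyer predicted that such bundles realize, up to a scalar, every rational polynomial $(x+\alpha)(y+\beta)-\gamma$ with $\gamma>0$. A theorem of Solis provides them in every admissible rank when $\alpha$ or $\beta$ is not an integer. We give a short proof of this theorem from the K\"unneth formula, Serre duality on $\P^1$ and Lagrange interpolation. The same method also handles integral $\alpha$ and $\beta$.
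\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper gives an elementary existence proof for vector bundles on $Q=\P^1\x\P^1$ with {\it natural cohomology}. These are the bundles $E$ such that, for each $(n,m)\in\Z^2$, at most one of the groups $H^i(E(n,m))$ is nonzero. The existence problem comes from \cite[p.~47]{ES11}.

\begin{conj}[Eisenbud and Schreyer]\label{conj}
Given $\alpha,\beta,\gamma\in\Q$ with $\gamma>0$, some positive multiple of $(x+\alpha)(y+\beta)-\gamma$ is the Hilbert polynomial $\chi(E(x,y))$ of a bundle $E$ on $Q$ with natural cohomology.
\end{conj}

The result we reprove is the main theorem of Solis \cite{S17}.

\begin{mainthm}
Let $\alpha,\beta,\gamma\in\Q$ satisfy $\gamma>0$ and $(\alpha,\beta)\notin\Z^2$, and put $p(x,y)=(x+\alpha)(y+\beta)-\gamma$. For every integer $r>1$ with $rp\in\Z[x,y]$, some rank $r$ vector bundle on $Q$ has natural cohomology and Hilbert polynomial $rp$.
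\end{mainthm}

\subsection{Boij-S\"oderberg theory and earlier work}
In proving the conjectures of Boij and S\"oderberg \cite{BS} on Betti tables, Eisenbud and Schreyer \cite{ES09} showed that the cohomology table of any bundle on projective space is a positive combination of tables of supernatural bundles, a special class of bundles with natural cohomology. Conjecture \ref{conj} arose from their search for a bigraded analogue.

Solis \cite{S17} regards a bundle on $Q$ as a map from $\P^1$ to the moduli stack of bundles on $\P^1$. He considers maps whose image is one point, calls the resulting bundles {\it constant}, and studies their direct images through the Harder-Narasimhan stratification. His sequel \cite{S18} uses monads to treat integral $\alpha,\beta$.

There is a second route. Coskun and Huizenga \cite[Theorem 3.1]{CH} compute the cohomology of a general prioritary sheaf on a Hirzebruch surface. Applied to all twists on $Q$, their result yields theorem \ref{thm:main}, even for integral $\alpha,\beta$. They construct torsion free sheaves by modifying sums of line bundles at points. To pass from these to one vector bundle that works for all twists, one needs Walter's theorem \cite{W} that the stack of prioritary sheaves is irreducible, with locally free general member in rank at least two.

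Thus the existence statements below are known, and our contribution is the proof. It uses no stacks, deformation theory, monads or direct images, and no result of the papers just cited.

\subsection{Strategy}
We take $E$ to be an extension
\begin{equation}\label{eq:ext}
0\to \cO\boxtimes F_1\to E\to \cO(-1)\boxtimes F_2\to 0,
\end{equation}
where $F_1,F_2$ are bundles on $\P^1$ read off from $p$. Every such $E$ is locally free, and the extensions form a vector space. So we may treat one twist at a time, using a different extension for each. For a given twist, all that is needed is that one connecting map have maximal rank. This much follows \cite{S17}: the extensions \eqref{eq:ext} are the constant bundles used there, and the choice of $F_1,F_2$ and the reduction to connecting maps are due to Solis.

The new step is the proof of maximal rank. We choose an extension class which is a sum of point evaluations, each multiplied by a linear form, and we let the zeros of these linear forms coincide in groups. The kernel of the connecting map then becomes the solution space of a Lagrange interpolation problem. Two familiar ideas lie behind this. One is to write extension classes on a curve as sums of point evaluations, as in \cite{LN}. The other is that general elementary modifications keep a bundle on $\P^1$ balanced (see for instance \cite{R}); lemma \ref{l:pencil} is a variant of this in which the directions of modification are prescribed.

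Section \ref{s:pencils} proves the maximal rank statement and section \ref{s:ext} deduces theorem \ref{thm:main}. Section \ref{s:rest} is a supplement on integral $\alpha,\beta$.

\subsection{Notation}
The ground field is $\C$. We write $F\boxtimes F'$ for the tensor product of the pullbacks of $F$ and $F'$ from the first and second factors of $Q$. On the first factor we identify $S_n=H^0(\cO(n))$ with the polynomials in $z$ of degree at most $n$, so $S_{-1}=0$. A linear map has {\it maximal rank} if it is injective or surjective. A sheaf {\it has only $H^i$} if its cohomology vanishes in all other degrees.

A bundle on $\P^1$ is {\it balanced} if it has the form $F=\cO(k)^e\oplus\cO(k-1)^{\rho-e}$ with $0\le e<\rho$. Each twist of $F$ has only $H^0$ or only $H^1$. Since $\chi(F(y))=\rho y+(\rho k+e)$, every linear polynomial in $\Z[y]$ with positive leading coefficient is the Hilbert polynomial of a unique balanced bundle.

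\section{Pencils and Maximal Rank}\label{s:pencils}

\begin{lemma}\label{l:pencil}
Let $V$ be a vector space of dimension $b$, and let $v_1,\dots,v_a\in V$ be such that any $\min(a,b)$ of them are linearly independent. Then there are $\ell_1,\dots,\ell_a\in S_1$ such that
\[
\Phi\colon S_{n-1}^{\oplus a}\to S_n\ox V,\qquad (f_1,\dots,f_a)\mapsto\sum_i \ell_if_i\ox v_i
\]
has maximal rank for every $n\ge0$.
\end{lemma}

\begin{proof}
If $a\le b$, any nonzero $\ell_i$ make $\Phi$ injective. So let $d=a-b>0$. The space of relations
$U=\{u\in\C^a : \sum u_iv_i=0\}$
has dimension $d$. Any $d$ of the coordinates $u_i$ form a basis of $U^*$, because a relation in which they vanish involves at most $b$ of the vectors and is therefore zero.

Put $c_i=\lceil i/d\rceil$ and $\ell_i=z-c_i$. The substitution $u_i=\ell_if_i$ gives
\[
\ker\Phi\cong\{u\in S_n\ox U : u_i(c_i)=0\text{ for } i=1,\dots,a\}.
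\]
By Lagrange interpolation, $u\mapsto(u(1),\dots,u(n+1))$ is an isomorphism $S_n\ox U\to U^{\oplus (n+1)}$. Each of the first $\min(a,(n+1)d)$ conditions sets to zero one coordinate of one of these $n+1$ values, and at most $d$ conditions concern the same value. Hence these conditions are independent, and
\[
\dim\ker\Phi=\max\big(0,(n+1)d-a\big)=\max\big(0,na-(n+1)b\big).
\]
The source and target of $\Phi$ have dimensions $na$ and $(n+1)b$, so $\Phi$ has maximal rank.
\end{proof}

Now let $F_1,F_2$ be any vector bundles on $\P^1$, of ranks $r_1,r_2$, and set $W=S_1\ox\Ext^1(F_2,F_1)$. Given $n\in\Z$, put $j=0$ if $n\ge0$ and $j=1$ if $n<0$, so that $\cO(n-1)$ and $\cO(n)$ both have only $H^j$. Cup product with $\eta=\sum\ell_i\ox\epsilon_i\in W$ defines a map
\begin{equation}\label{eq:delta}
\delta_\eta\colon H^j(\cO(n-1))\ox H^0(F_2)\to H^j(\cO(n))\ox H^1(F_1),\qquad f\ox s\mapsto\sum_i\ell_if\ox\epsilon_is.
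\end{equation}

\begin{prop}\label{p:maxrank}
For each $n\in\Z$, the $\eta$ for which $\delta_\eta$ has maximal rank form a nonempty Zariski open subset of $W$.
\end{prop}

\begin{proof}
The condition is open, so it suffices to find one $\eta$. Put $G=F_1^\vee(-2)$, $A=H^0(F_2)$ and $B=H^0(G)$, and let $a=\dim A$, $b=\dim B$. By Serre duality,
\[
H^1(F_1)=B^*,\qquad \Ext^1(F_2,F_1)=H^0(F_2\ox G)^*,
\]
and $\epsilon s\in B^*$ is the functional $t\mapsto\epsilon(s\ox t)$. If $n<0$, the transpose of $\delta_\eta$ is the map $S_{-n-2}\ox B\to S_{-n-1}\ox A^*$ given by the same formula with $F_2$ and $G$ interchanged. We may therefore assume $n\ge0$.

Trivialize $F_2$ and $G$ over $\A^1$. For a point $\xi=(w,\lambda,\mu)$ of $X=\A^1\x\C^{r_2}\x\C^{r_1}$, set
\[
s(\xi)=\lambda\cdot s(w)\quad(s\in A),\qquad t(\xi)=\mu\cdot t(w)\quad(t\in B).
\]
Evaluating a section of $F_2\ox G$ at $w$ and contracting with $\lambda\ox\mu$ defines a class $\epsilon_\xi\in\Ext^1(F_2,F_1)$ with $\epsilon_\xi(s\ox t)=s(\xi)t(\xi)$.

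A nonzero section gives a nonzero function on $X$, so the evaluations at points of $X$ span $A^*$, and they also span $B^*$. Linear independence is an open condition and $X^a$ is irreducible. Hence for general $\xi_1,\dots,\xi_a\in X$, the map $s\mapsto(s(\xi_1),\dots,s(\xi_a))$ identifies $A$ with $\C^a$, and any $\min(a,b)$ of the functionals $v_i\colon t\mapsto t(\xi_i)$ are independent in $B^*$. For $\eta=\sum\ell_i\ox\epsilon_{\xi_i}$ we get
\[
\delta_\eta(f\ox s)=\sum_i \ell_i\,s(\xi_i)f\ox v_i .
\]
This is the map $\Phi$ of lemma \ref{l:pencil} with $V=B^*$, so it has maximal rank for suitable $\ell_i$.
\end{proof}

\section{Extensions and Natural Cohomology}\label{s:ext}

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\gamma\in\Q$ satisfy $\gamma>0$ and $(\alpha,\beta)\notin\Z^2$, and put $p(x,y)=(x+\alpha)(y+\beta)-\gamma$. For every integer $r>1$ with $rp\in\Z[x,y]$, some rank $r$ vector bundle on $Q$ has natural cohomology and Hilbert polynomial $rp$.
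\end{thm}

\begin{proof}
Exchanging the factors if necessary and twisting, we may assume $0<\alpha<1$. Let $F_1,F_2$ be the balanced bundles with
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi(F_1(y))&=rp(0,y)=r\alpha(y+\beta)-r\gamma,\\
\chi(F_2(y))&=-rp(-1,y)=r(1-\alpha)(y+\beta)+r\gamma.
\end{aligned}
\end{equation}
By the K\"unneth formula, the extensions \eqref{eq:ext} are classified by $W=S_1\ox\Ext^1(F_2,F_1)$. For each $\eta\in W$ the middle term $E_\eta$ is a vector bundle of rank $r\alpha+r(1-\alpha)=r$, and
\[
\chi(E_\eta(x,y))=(x+1)\chi(F_1(y))+x\,\chi(F_2(y))=rp(x,y).
\]

Fix $(n,m)\in\Z^2$. We claim that $E_\eta(n,m)$ has at most one nonzero cohomology group for all $\eta$ in a nonempty Zariski open subset of $W$. This proves the theorem, since a finite dimensional complex vector space is not a countable union of proper closed subvarieties. Let $j$ be as in \eqref{eq:delta}, and consider
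\[
0\to\cO(n)\boxtimes F_1(m)\to E_\eta(n,m)\to\cO(n-1)\boxtimes F_2(m)\to0 .
\]
If $\chi(F_1(m))\ge0$, then \eqref{eq:chi} and $\gamma>0$ give $m+\beta>0$ and hence $\chi(F_2(m))>0$. As the $F_i$ are balanced, only two cases can occur.
\begin{itemize}
\item[(1)] Both $F_1(m)$ and $F_2(m)$ have only $H^i$, for the same $i$. By K\"unneth the outer terms of the sequence have only $H^{i+j}$, and so does $E_\eta(n,m)$, for every $\eta$.
\item[(2)] $F_1(m)$ has only $H^1$ and $F_2(m)$ has only $H^0$. Then the subbundle has only $H^{j+1}$ and the quotient has only $H^j$. The cohomology of $E_\eta(n,m)$ thus consists of the kernel and the cokernel of the connecting map
\[
H^j(\cO(n-1))\ox H^0(F_2(m))\to H^j(\cO(n))\ox H^1(F_1(m)).
\]
This map is cup product with the extension class, so up to sign it is the map $\delta_\eta$ of \eqref{eq:delta} for the pair $F_1(m),F_2(m)$. Twisting does not change $W$, and the claim follows from proposition \ref{p:maxrank}.\qedhere
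\end{itemize}
\end{proof}

\begin{example}
Take $p=(x+\frac13)y-2$ and $r=3$, as in \cite[Example 3]{S17}, so that $F_1=\cO(-7)$ and $F_2=\cO(2)^2$. For $m=1$ we have $a=8$, $b=5$, and the zeros of the $\ell_i$ are $1,1,1,2,2,2,3,3$. The connecting map is an injection $\C^8\to\C^{10}$ for $n=1$ and a surjection $\C^{16}\to\C^{15}$ for $n=2$.

In particular injectivity need not pass from $n=1$ to $n=2$, although the argument given for \cite[Proposition 4.8]{S17} uses this. Lemma \ref{l:pencil} takes the place of that induction on $n$.
\end{example}

\section{The Integral Case}\label{s:rest}
The proof of theorem \ref{thm:main} is complete. We close by showing that lemma \ref{l:pencil} also gives the rest of conjecture \ref{conj}.

\begin{prop}
Theorem \ref{thm:main} remains true when $\alpha,\beta\in\Z$.
\end{prop}

\begin{proof}
After twisting, $rp=r(x+1)(y+1)-k$ for an integer $k>0$. Let $F$ be the balanced bundle of rank $r$ and degree $k$, trivialized over $\A^1$. Let $T$ be the irreducible variety of tuples $\tau=(w_i,\phi_i)_{i=1}^k$, where the $w_i\in\A^1$ are distinct and the $\phi_i\colon F|_{w_i}=\C^r\to S_1$ are linear. With $L_i=\P^1\x\{w_i\}$, the $\phi_i$ define sheaves
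\[
K_\tau=\ker\Big(F\to\bigoplus_i S_1\ox\cO_{w_i}\Big),\qquad
E_\tau=\ker\Big(\cO\boxtimes F\to\bigoplus_i\cO_{L_i}(1)\Big)
\]
on $\P^1$ and on $Q$. Let $T^\circ\subset T$ be the open set where all $\phi_i$ are surjective and $K_\tau$ is balanced. It is nonempty: as $r\ge2$, we can let each $\phi_i$ in turn project onto two summands whose current degrees are largest, and lowering those two degrees by one keeps the bundle balanced. Over $T^\circ$ both displayed maps are surjective, so the $E_\tau$ form a family of rank $r$ vector bundles with
\[
\chi(E_\tau(x,y))=(x+1)\big(r(y+1)+k\big)-k(x+2)=rp(x,y).
\]
By semicontinuity and a countable intersection as before, it suffices to find, for each $(n,m)$, one $\tau\in T^\circ$ such that $E_\tau(n,m)$ has at most one nonzero cohomology group. For $n=-1$ every $E_\tau(n,m)$ has only $H^1$.

Let $n\le-2$. If $F(m)$ has only $H^1$, then $E_\tau(n,m)$ has only $H^2$. Otherwise its cohomology consists of the kernel and cokernel of
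\[
H^1(\cO(n))\ox H^0(F(m))\to H^1(\cO(n+1))^{\oplus k}.
\]
This map is defined for all $\tau\in T$. Take $\phi_i(v)=(\lambda_i\cdot v)\ell_i$ with general $(w_i,\lambda_i)\in\A^1\x\C^r$. Then its transpose is a map $\Phi$ as in lemma \ref{l:pencil}, with $v_i\in H^0(F(m))^*$ given by $s\mapsto\lambda_i\cdot s(w_i)$. These $v_i$ satisfy the hypothesis of the lemma, as in the proof of proposition \ref{p:maxrank}. So the rank is maximal on a nonempty open subset of $T$, which must meet $T^\circ$.

The case $n\ge0$ follows by Serre duality on $Q$ once we know that the family is closed under duals. For $\tau\in T^\circ$, the bundle $E_\tau$ contains $\cO\boxtimes K_\tau$, with quotient
\[
\bigoplus_i\ker\big(S_1\ox\cO_{L_i}\to\cO_{L_i}(1)\big)\cong\bigoplus_i\cO_{L_i}(-1).
\]
The $L_i$ have trivial normal bundle, so dualizing gives
\[
0\to E_\tau^\vee\to\cO\boxtimes K_\tau^\vee\to\bigoplus_i\cO_{L_i}(1)\to0 .
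\]
Here $K_\tau^\vee$ is balanced of degree $k$, hence isomorphic to $F$. Thus $E_\tau^\vee\cong E_{\tau'}$ for some $\tau'\in T$ with all $\phi'_i$ surjective. The inclusion $\cO\boxtimes F^\vee\subset E_\tau^\vee$ gives $F^\vee\subset K_{\tau'}$, and this is an equality because both have rank $r$ and degree $-k$. So $K_{\tau'}$ is balanced and $\tau'\in T^\circ$.
\end{proof}

\end{document}
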